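\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\apode}{\mathrm{S}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\ssym}{\mathfrak{S}\textsl{Sym}}
\DeclareMathOperator{\mul}{\mathsf{mul}}
\DeclareMathOperator{\pal}{\mathsf{pal}}
\DeclareMathOperator{\npal}{\mathsf{npal}}
\DeclareMathOperator{\inv}{\mathsf{inv}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{trace}

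\title[Characteristic and minimal polynomials of Adams operators]{The characteristic and minimal polynomials of the Adams operators on graded connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguiar and Lauve computed the characteristic polynomial of the Adams operators $\Psi_n$ on a graded connected Hopf algebra over a field of characteristic zero. We prove their formula over every commutative ring, and we find the optimal bound for the minimal polynomial. Over any field in which $n\neq0,1$, the operator $\Psi_n$ is annihilated in degree $m$ by the least common multiple of the polynomials $(x-n^k)^{m-k+1}$, $1\le k\le m$. Outside characteristic $3$, one Hopf algebra attains this bound for all $n$ and $m$. In characteristic $3$ it is not always attained. We compute minimal polynomials on the Hopf algebras of permutations and of signed permutations, confirming a prediction of Aguiar and Lauve about the square of the antipode. We also treat the cases $n=0,1$ in positive characteristic, and remove the cofreeness hypothesis from their formula for the antipode of a $q$-Hopf algebra.
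\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $H$ be a graded connected Hopf algebra. Its Adams operators $\Psi_n$ are the powers of the identity map under convolution, and $\Psi_{-1}$ is the antipode $\apode$. Over a field of characteristic zero they are diagonalizable if $H$ is commutative or cocommutative~\cite{Pat}, but not in general. Aguiar and Lauve~\cite{AL} showed that over such a field one nevertheless always has
\[
\chi\bigl(\Psi_n\big\vert_{H_m}\bigr)(x)=\prod_{k}(x-n^k)^{\mul(k,m)},
\]
with exponents that depend only on the dimension sequence of $H$. This leaves two questions. What happens over other base rings? And how large can the Jordan blocks be?

Both have been answered in part. Li and Zhou~\cite{LZ} proved that over any field the $\Psi_n$ are simultaneously triangular in a basis of Poincar\'e--Birkhoff--Witt type, with powers of $n$ on the diagonal. They recovered the formula above in characteristic zero, and their basis can be used to obtain it over other fields. Pang~\cite{Pang} computed the spectra of more general descent operators in characteristic zero. The bounds on Jordan blocks that we know of concern the antipode. Aguiar and Lauve showed that $(\apode^2-\id)^m$ vanishes on $H_m$. Aguiar and Mahajan~\cite[Lem.~12.50]{AM} improved this to $(\apode+\id)(\apode^2-\id)^{m-1}$, and Grinberg~\cite{G1} extended both identities to commutative rings.

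Theorem~\ref{t:char} answers the first question: the formula holds over every commutative ring. The exponents are given by the same expressions, but they may now be negative. The proof resolves $H$ by tensor algebras and uses no structure theory. It also applies to $q$-Hopf algebras (Theorem~\ref{t:q}).

Theorem~\ref{t:min} answers the second. Over any field in which $n\ne0,1$, the minimal polynomial of $\Psi_n$ on $H_m$ divides
\[
P_{n,m}(x):=\lcm_{1\le k\le m}\,(x-n^k)^{m-k+1}.
\]
If the characteristic is not $3$, equality holds for a single Hopf algebra, for all $n$ and $m$ at once. The restriction cannot be dropped (Example~\ref{e:three}). Both parts of the proof rest on counting permutation patterns in the digit-reversal permutation.

The method also gives exact answers for familiar Hopf algebras. On the basis of computations, Aguiar and Lauve suggested that $\apode^2-\id$ is nilpotent of order exactly $m$ on the $m$-th component of the Hopf algebra of signed permutations~\cite[\S2.4]{AL}. Theorem~\ref{t:antipode} proves this over every field. Theorem~\ref{t:perm} finds the minimal polynomials of the $\Psi_n$ with $n\geq2$ on this Hopf algebra and on that of Malvenuto and Reutenauer.

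In characteristic $p$, the operators with $n\equiv0$ or $1 \pmod p$ are nilpotent or unipotent, and Theorem~\ref{t:mod} bounds the order. For instance, the largest possible order of nilpotency of $\Psi_p$ in degree $m$ is
\[
2\Bigl\lfloor\frac{m-1}{p-1}\Bigr\rfloor+1.
\]
We do not determine the optimal exponents for all of these $n$, nor for all $n$ in characteristic $3$.

Section~\ref{s:prelim} fixes notation. Sections~\ref{s:char} and~\ref{s:min} treat the characteristic and minimal polynomials, and Section~\ref{s:ex} contains the examples. Section~\ref{s:mod} deals with $n\equiv0,1$, and Appendix~\ref{s:q} with $q$-Hopf algebras.

\section{Preliminaries on Hopf algebras}\label{s:prelim}

We work over a nonzero commutative ring $\kk$.

\subsection{Graded connected Hopf algebras}

These are the graded bialgebras $H=\bigoplus_{m\ge0}H_m$ with $H_0=\kk$; the antipode exists automatically. Let $H_+:=\bigoplus_{m\geq1}H_m$, and let $J:=\id-\iota\circ\varepsilon$ be the projection onto $H_+$. We write $\Delta^{(\ell-1)}\colon H\to H^{\otimes\ell}$ for the iterated coproduct and put
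\[
\Delta_+^{(\ell-1)}:=J^{\otimes\ell}\circ\Delta^{(\ell-1)}.
\]
This map vanishes on $H_m$ for $m<\ell$.

For a positively graded module $V$, let $\calT(V)$ be the tensor algebra, with the Hopf algebra structure in which $V$ consists of primitive elements.

\subsection{Adams operators}

A \emph{scalar} is an integer or, if $\kk$ contains $\QQ$, any element of $\kk$. In both cases an integer-valued polynomial can be evaluated at a scalar to give an element of $\kk$. With $*$ denoting convolution, the Adams operators are
\[
\Psi_n:=\sum_{k\ge0}\binom nk J^{*k}.
\]
The sum is finite on each $H_m$, and $\Psi_n=\id^{*n}$ when $n$ is an integer. In positive characteristic $\Psi_n$ depends on the integer $n$, not just on its image in $\kk$. Powers written $\Psi_n^r$ refer to composition.

If a finite sum $\sum_k\binom nk w_k$, with the $w_k$ in a $\kk$-module, vanishes for all positive integers $n$, then every $w_k$ is zero. Hence identities of this form pass from positive integers to all scalars. We call this \emph{interpolation}. It shows, for example, that $\Psi_n$ acts on a tensor product of Hopf algebras as $\Psi_n\otimes\Psi_n$, and that $\Psi_n(a^k)=n^ka^k$ for primitive $a$.

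\subsection{Signed permutations}

A signed permutation is a permutation in one-line notation in which some letters carry a bar. The Hopf algebra $\calB$ has a basis $\{F_\sigma\}$ indexed by signed permutations. The product $F_\sigma F_\rho$ is the sum over all shuffles of $\sigma$ with the word obtained from $\rho$ by increasing each letter by the length of $\sigma$. The coproduct cuts a word into a prefix and a suffix and standardizes both. Bars are carried along in both operations. This is the case of weight zero in~\cite[\S2]{GTY}, and is isomorphic to the Hopf algebra of~\cite{BH}. The permutations without bars span the Malvenuto--Reutenauer Hopf algebra $\ssym$~\cite{MR}.

\section{Characteristic polynomials of the Adams operators}\label{s:char}

In this section each $H_m$ is a free $\kk$-module of finite rank $h_m$. We recall the theorem of Aguiar and Lauve, and then show that its special case for tensor algebras implies it over any ring.

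\subsection{The multiplicities}

There are unique integers $g_i$ and $v_i$ such that
\begin{equation}\label{eq:gv}
h(t):=\sum_{m\ge0}h_mt^m=\prod_{i\ge1}(1-t^i)^{-g_i}=\Bigl(1-\sum_{i\geq1}v_it^i\Bigr)^{-1}.
\end{equation}
Define integers $\mul(k,m)$ by
\begin{equation}\label{eq:mul}
\sum_{k,m\ge0}\mul(k,m)\,s^kt^m=\prod_{i\ge1}(1-st^i)^{-g_i}.
\end{equation}
Solving~\eqref{eq:gv} recursively for the $g_i$ shows that $\mul(k,m)$ is a universal polynomial in $v_1,\dots,v_m$ with rational coefficients, which takes integer values at integer points.

\begin{theorem}[{\cite[Thm.~3]{AL}}]\label{t:AL}
If $\kk$ is a field of characteristic zero, then for all scalars $n$ and all $m\geq1$,
\begin{equation}\label{eq:char}
\chi\bigl(\Psi_n\big\vert_{H_m}\bigr)(x)=\prod_{k=1}^m(x-n^k)^{\mul(k,m)}.
\end{equation}
\end{theorem}

Over other rings the exponents can be negative. Monic polynomials are not zero divisors in $\kk[x]$, so under multiplication they embed in a group of fractions $\calM$. We read~\eqref{eq:char} in this group.

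\begin{theorem}\label{t:char}
Formula~\eqref{eq:char} holds over every commutative ring $\kk$.
\end{theorem}

For example, $H=\mathbb{F}_2[a]/(a^2)$ has $g_1=1$ and $g_2=-1$. In degree $2$ the formula reads $1=(x-n)^{-1}(x-n^2)$, which is true in $\mathbb{F}_2[x]$.

\subsection{Resolution by tensor algebras}\label{ss:res}

The forgetful functor from graded connected Hopf algebras to graded connected coalgebras has a left adjoint. Let $\calF$ be the resulting comonad. Explicitly, $\calF(H)$ is the tensor algebra on $H_+$, and its coproduct is the multiplicative extension of that of $H$. Put $u(t):=h(t)-1$. By induction on $j\geq 0$, the rank series of $\calF^j(H)_+$ is $u/(1-ju)$. Hence the series $\sum_i v_it^i$ attached to $\calF^j(H)$ by~\eqref{eq:gv} is
\begin{equation}\label{eq:vj}
\frac{u}{1-(j-1)u}.
\end{equation}

\begin{lemma}\label{l:free}
The operator $\Psi_n$ has the same characteristic polynomial on $\calF(H)_m$ as on $\calT(H_+)_m$.
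\end{lemma}

\begin{proof}
The two Hopf algebras have the same underlying algebra. On a generator, their coproducts differ by a sum of terms involving two generators. Filter by the number of generators in a word. The matrix of each $J^{*k}$ on $\calF(H)_m$ is then block triangular, and its diagonal blocks are those of $J^{*k}$ on $\calT(H_+)_m$.
\end{proof}

Call a function $\phi\colon\{0,1,2,\dots\}\to\calM$ \emph{polynomial of degree less than $d$} if
\[
\prod_{i=0}^d\phi(j+i)^{(-1)^i\binom di}=1\qquad\text{for all }j\ge0.
\]
Products and quotients of polynomial functions are polynomial. So is $j\mapsto f^{e(j)}$, for $f\in\calM$ and $e$ an integer-valued polynomial. Two polynomial functions that agree at all $j\ge1$ also agree at $j=0$.

\begin{lemma}\label{l:poly}
For $m\geq1$, the function $\phi(j):=\chi\bigl(\Psi_n\big\vert_{\calF^j(H)_m}\bigr)$ is polynomial of degree less than $m$ on $\{0,1,2,\dots\}$.
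\end{lemma}

\begin{proof}
The claim is a set of identities in $\kk[x]$, so we may localize. We may thus assume that finitely generated projective $\kk$-modules are free.

The Hopf algebras $\calF^{j+1}(H)$, $j\ge0$, form the standard simplicial resolution of $H$ by the comonad $\calF$. Faces, degeneracies and the augmentation are morphisms of graded Hopf algebras, and the underlying augmented simplicial module is contractible~\cite[\S8.6]{Wei}. Morphisms commute with $\Psi_n$. Therefore $C_j:=\calF^{j+1}(H)_m$ is a simplicial $\kk[x]$-module, with $x$ acting as $\Psi_n$. Let $(N_i)$ be its normalized complex. By the Dold--Kan decomposition~\cite[\S8.4]{Wei},
\begin{equation}\label{eq:DK}
C_j\cong\bigoplus_{i\geq0}N_i^{\oplus\binom ji}
\end{equation}
as $\kk[x]$-modules. In particular each $N_i$ is free over $\kk$.

The rank of $C_j$ is the coefficient of $t^m$ in $u/(1-(j+1)u)$, a polynomial in $j$ of degree less than $m$. So $N_i=0$ for $i\ge m$. Contractibility gives an exact sequence of $\kk[x]$-modules
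\[
0\to N_{m-1}\to\cdots\to N_0\to H_m\to0,
\]
which splits over $\kk$. Let $\chi_i$ be the characteristic polynomial of $x$ on $N_i$. Then
\[
\phi(j)=\prod_{i=0}^{m-1}\chi_i^{\binom{j-1}{i}}\qquad\text{for all }j\geq0.
\]
For $j\ge1$ this follows from~\eqref{eq:DK}. For $j=0$ it follows from the exact sequence, since $\binom{-1}{i}=(-1)^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:char}]
First let $H=\calT(V)$ with $V$ free. In the basis of words, the entries of $\Psi_n$ are integer-valued polynomials in $n$ that do not depend on $\kk$. Theorem~\ref{t:AL} over $\QQ$ shows that~\eqref{eq:char} is an identity over the ring of integer-valued polynomials in $n$. So it holds over $\kk$.

Now let $H$ be arbitrary. By Lemma~\ref{l:free} and the first step, \eqref{eq:char} holds for $\calF^j(H)$ whenever $j\ge1$. Its left side is a polynomial function of $j\geq0$ by Lemma~\ref{l:poly}. Its right side is one as well, because the coefficients of~\eqref{eq:vj} are polynomials in $j$. Hence the two sides agree at $j=0$.
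\end{proof}

By localization, the theorem also holds when each $H_m$ is finitely generated projective of constant rank. Comparing subleading coefficients in~\eqref{eq:char} and using~\eqref{eq:mul}, we obtain the trace formulas of~\cite{AL} in the same generality.

\begin{corollary}
Over any commutative ring,
\[
\sum_{m\geq0}\tr\bigl(\Psi_n\big\vert_{H_m}\bigr)t^m=\prod_{i\geq1}(1-nt^i)^{-g_i}
\quad\text{and}\quad
\sum_{m\geq0}\tr\bigl(\apode\big\vert_{H_m}\bigr)t^m=\frac{h(t^2)}{h(t)}.
\]
\end{corollary}

\section{Minimal polynomials of the Adams operators}\label{s:min}

From now until the appendix, no finiteness is required of the $H_m$. Over a field, $P_{n,m}$ denotes the polynomial defined in the introduction.

\begin{theorem}\label{t:min}
Let $\kk$ be a field, let $n$ be a scalar different from $0$ and $1$ in $\kk$, and let $m\geq1$.
\begin{enumerate}
\item[(i)] For every graded connected Hopf algebra $H$, the polynomial $P_{n,m}$ annihilates $\Psi_n\vert_{H_m}$.
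\item[(ii)] Suppose the characteristic is not $3$. Let $H=\calB\otimes\kk[t]$, with $t$ primitive of degree $1$. Then $P_{n,m}$ is the minimal polynomial of $\Psi_n\vert_{H_m}$.
\end{enumerate}
\end{theorem}

In characteristic zero, (i) can also be extracted from the proof of Theorem~\ref{t:AL} in~\cite{AL}, where $\Psi_n$ becomes diagonalizable on the layers of the coradical filtration. That diagonalizability fails in positive characteristic, and we argue differently.

\subsection{Permutation patterns}

For $\tau\in\frakS_\ell$, write $|\tau|:=\ell$ and define $\Pi_\tau\colon H\to H$ by
\[
\Pi_\tau(w):=\sum w_{(\tau_1)}\cdots w_{(\tau_\ell)},\qquad\text{where }\ \Delta_+^{(\ell-1)}(w)=\sum w_{(1)}\otimes\cdots\otimes w_{(\ell)}.
\]
Operators of this kind and their composition rules appear in~\cite{KSZ,G2}, and Lemma~\ref{l:pattern} below is an instance of those rules.

Let $n$ be a positive integer, and consider words of length $r\geq0$ in the letters $0,\dots,n-1$. For distinct words, write $u<v$ if $u$ has the smaller letter at the first position where they differ. Write $u\prec v$ if $u$ has the smaller letter at the last such position. Let $c_\tau(r)$ be the number of $\ell$-tuples of words with
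\begin{equation}\label{eq:tuple}
u_1<\cdots<u_\ell\quad\text{and}\quad u_{\tau_1}\prec\cdots\prec u_{\tau_\ell}.
\end{equation}
Thus $c_\tau(r)$ counts occurrences of the pattern $\tau$ in the permutation that reverses $r$-digit numbers in base $n$. We shall see in~\eqref{eq:transfer} that it is an integer-valued polynomial in $n$, so it is defined for all scalars.

\begin{lemma}\label{l:pattern}
For $m\geq1$ and $r\geq0$, we have $\Psi_n^r=\sum_{1\le|\tau|\le m}c_\tau(r)\,\Pi_\tau$ on $H_m$.
\end{lemma}

\begin{proof}
By interpolation, assume that $n$ is a positive integer. Index the tensor factors of $\Delta^{(n^r-1)}(w)$ by the words of length $r$, in the order $<$. We claim that $\Psi_n^r(w)$ is their product in the order $\prec$. Indeed, $\Delta^{(n-1)}$ is multiplicative, so one more application of $\Psi_n$ splits the factor $u$ into factors $u0,\dots,u(n-1)$. It then multiplies first those ending in $0$, next those ending in $1$, and so on. The claim follows by induction.

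Now write $\id=\iota\circ\varepsilon+J$ in each factor and expand. The term in which $J$ is chosen at the words $u_1<\dots<u_\ell$ is $\Pi_\tau(w)$, with $\tau$ as in~\eqref{eq:tuple}.
\end{proof}

Put $R_\tau(x):=\sum_{r\ge0}c_\tau(r)\,x^{-r-1}$. For $w\in H_m$, the lemma gives
\begin{equation}\label{eq:res}
\sum_{r\geq0}\Psi_n^r(w)\,x^{-r-1}=\sum_{1\le|\tau|\le m}R_\tau(x)\,\Pi_\tau(w).
\end{equation}
For $f\in\kk[x]$, we have $f(\Psi_n)(w)=0$ if and only if $f$ times this series is a polynomial. So we must study the denominators of the $R_\tau$.

\subsection{A transfer matrix}\label{ss:transfer}

Fix $\tau\in\frakS_\ell$. On the vertex set $\{1,\dots,\ell\}$, let $E'$ be the set of arcs $i\to i+1$ and $E''$ the set of arcs $\tau_i\to\tau_{i+1}$. Let $E$ be their disjoint union, so $|E|=2\ell-2$. For $X\subseteq E$, put
\[
G(X):=(E'\setminus X)\cup(E''\cap X),
\]
and let $\kappa(X)$ be the number of connected components of this graph. Components are always taken on the full vertex set, ignoring directions. If $X\subseteq Y$, then
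\[
G(X)\cap G(Y)=(E'\setminus Y)\cup(E''\cap X),
\]
and $G(X)\cup G(Y)$ is obtained from this graph by adding the arcs of $Y\setminus X$.

For $X\subseteq Y$, let $M(X,Y)$ be the number of maps $\{1,\dots,\ell\}\to\{0,\dots,n-1\}$ that are constant along the arcs of $G(X)\cap G(Y)$ and strictly increasing along those of $Y\setminus X$. Set $M(X,Y):=0$ if $X\not\subseteq Y$. Sorting maps by the size of their image shows that $M(X,Y)$ is an integer-valued polynomial in $n$. The matrix $M$ is triangular, with $M(X,X)=n^{\kappa(X)}$. We claim that
\begin{equation}\label{eq:transfer}
c_\tau(r)=M^r(\emptyset,E).
\end{equation}

Given a tuple as in~\eqref{eq:tuple}, label each arc $i\to j$ of $E'$ by the first position where $u_i$ and $u_j$ differ. Label each arc of $E''$ by the last such position. Let $X_t$ be the set of arcs with label at most $t$, so that $\emptyset=X_0\subseteq\dots\subseteq X_r=E$. A tuple of words satisfies~\eqref{eq:tuple} and yields this sequence exactly when, for each $t$, its $t$-th letters form one of the maps counted by $M(X_{t-1},X_t)$. This proves~\eqref{eq:transfer}.

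Consequently
\begin{equation}\label{eq:chains}
R_\tau(x)=\sum_{\emptyset=X_0\subsetneq\cdots\subsetneq X_s=E}\ \frac{M(X_0,X_1)\cdots M(X_{s-1},X_s)}{(x-n^{\kappa(X_0)})\cdots(x-n^{\kappa(X_s)})}.
\end{equation}

\begin{lemma}\label{l:chain}
Let $K$ be a nonempty subset of $\{1,\dots,\ell\}$ containing no two consecutive integers, and let $k:=\min K$. In a term of~\eqref{eq:chains} with nonzero numerator, at most $\ell-k+1$ of the sets $X_i$ have $\kappa(X_i)\in K$.
\end{lemma}

\begin{proof}
The graph $G(X)$ contains all but at most $|X|$ arcs of the path $E'$. It also contains all but at most $|E\setminus X|$ arcs of the path $E''$. Hence $\kappa(X)\le1+|X|$ and $\kappa(X)\le2\ell-1-|X|$. So $\kappa(X)\in K$ implies
\[
k-1\le|X|\le2\ell-1-k.
\]

Suppose that $Y\setminus X$ is a single arc and $M(X,Y)\ne0$. Then the ends of this arc lie in different components of $G(X)\cap G(Y)$. One of $G(X)$ and $G(Y)$ is this intersection, and the other has the arc added. So $\kappa(Y)=\kappa(X)\pm1$.

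It follows that the sizes of the $X_i$ with $\kappa(X_i)\in K$ differ pairwise by at least $2$. They lie in an interval of length $2(\ell-k)$, so there are at most $\ell-k+1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}\textup{(i)}]
Since $n\ne0,1$, we have $n^k\ne n^{k+1}$ for all $k$. Apply Lemma~\ref{l:chain} to the sets $\{k:n^k=\lambda\}$. It shows that
\begin{equation}\label{eq:den}
P_{n,\ell}(x)\,R_\tau(x)\ \text{ is a polynomial for all }\tau\in\frakS_\ell.
\end{equation}
As $P_{n,\ell}$ divides $P_{n,m}$ for $\ell\le m$, the result follows from~\eqref{eq:res}.
\end{proof}

\begin{remark}
Taking $K=\{k\}$ shows that $\prod_{k=1}^m(x-n^k)^{m-k+1}$ annihilates $\Psi_n\vert_{H_m}$ over every commutative ring and for every scalar $n$.
\end{remark}

\subsection{Test elements}

From here until the appendix, $\kk$ is a field. For lower bounds we use only the patterns that end in their largest letter. Put
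\[
s_\ell(r):=\sum_{\tau\in\frakS_\ell,\ \tau_\ell=\ell}c_\tau(r)\quad\text{and}\quad Q_\ell(x):=\sum_{r\ge0}s_\ell(r)\,x^{-r-1}.
\]
A homogeneous $w\in H_+$ is a \emph{test element of length $\ell$} if
\[
\Delta_+^{(\ell-1)}(w)=a^{\otimes(\ell-1)}\otimes b,
\]
where $a$ and $b$ are primitive and the products $a^iba^{\ell-1-i}$, $0\le i<\ell$, are linearly independent.

For example, $F_{12\cdots(\ell-1)\bar\ell}$ is a test element of length $\ell$ in $\calB_\ell$, with $a=F_1$ and $b=F_{\bar1}$. Independence holds because $a^iba^{\ell-1-i}$ is the sum of the $F_\sigma$ in which $i+1$ is the only barred letter.

\begin{lemma}\label{l:test}
Let $w\in H_m$ be a test element of length $\ell$. There is a linear functional $\varphi$ on $H_m$ such that
\[
\sum_{r\geq0}\varphi\bigl(\Psi_n^r(w)\bigr)x^{-r-1}=Q_\ell(x)+\sum_{|\tau|<\ell}\varphi\bigl(\Pi_\tau(w)\bigr)R_\tau(x).
\]
In particular, suppose $Q_\ell$ has a pole of order $e$ at $\lambda$, and every $R_\tau$ with $|\tau|<\ell$ has a pole of smaller order there, or none. Then $(x-\lambda)^e$ divides the minimal polynomial of $\Psi_n\vert_{H_m}$.
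\end{lemma}

\begin{proof}
We have $\Pi_\tau(w)=0$ for $|\tau|>\ell$, since $a$ and $b$ are primitive. For $|\tau|=\ell$ we have $\Pi_\tau(w)=a^iba^{\ell-1-i}$, where $\tau_{i+1}=\ell$. Choose $\varphi$ to be $1$ on $a^{\ell-1}b$ and $0$ on the other such products, and apply it to~\eqref{eq:res}.
\end{proof}

\subsection{A generating function}\label{ss:Phi}

Let $n$ be a positive integer. For a word $u$, let $L(u)$ be the number of words $v<u$, and let $A(u)$ be the number of words $v$ with $v<u$ and $v\prec u$. Then
\begin{equation}\label{eq:star}
s_\ell(r)=\sum_u\binom{A(u)}{\ell-1},
\end{equation}
the sum being over the words of length $r$. Appending a letter $d$ gives
\[
L(ud)=nL(u)+d\quad\text{and}\quad A(ud)=A(u)+d\,(L(u)+1).
\]

In $\kk[[y,z]]$, put $g:=1+y$ and $\omega:=1+z$. Regard its elements as functions of $g$, and define a continuous $\kk[[z]]$-linear operator $\Phi$ by
\begin{equation}\label{eq:Phi}
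(\Phi f)(g):=\sum_{d=0}^{n-1}(\omega g)^d\,f(\omega^dg^n).
\end{equation}
The two recursions say that $\Phi^r(1)=\sum_u\omega^{A(u)}g^{L(u)}$. Writing $[z^j]$ for the coefficient of $y^0z^j$, we get
\begin{equation}\label{eq:sPhi}
s_\ell(r)=[z^{\ell-1}]\,\Phi^r(1).
\end{equation}

Give $y$ weight $1$ and $z$ weight $2$. Let $W_e$ be the ideal of series involving only monomials of weight at least $e$. We have $\omega^dg^n-1\equiv ny+\binom n2y^2+dz$ modulo $W_3$. Therefore
\begin{equation}\label{eq:lead}
\Phi(y^i)\equiv n^{i+1}y^i+\alpha_i\,y^{i+1}+\beta_i\,y^{i-1}z\pmod{W_{i+2}}
\end{equation}
for certain coefficients, with $\beta_0=0$. In particular $\Phi$ preserves each $W_e$. The entries of $\Phi$ in the monomial basis are integer-valued polynomials in $n$. So $\Phi$ is defined for all scalars, and~\eqref{eq:sPhi} and~\eqref{eq:lead} persist by interpolation.

\begin{lemma}\label{l:top}
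Suppose that $6\ne0$ and $n\ne0,1$ in $\kk$. Then $Q_\ell$ has a pole of order $\ell$ at $x=n$.
\end{lemma}

\begin{proof}
The order is at most $\ell$ by~\eqref{eq:den}. Work in the finite-dimensional space $\kk[[y,z]]/W_{2\ell-1}$. Let $\pi$ be the projection onto the generalized eigenspace of $\Phi$ for the eigenvalue $n$, and put $N:=(\Phi-n)\pi$. Both operators are polynomials in $\Phi$, so they preserve the $W_e$ and commute with $z$. By~\eqref{eq:sPhi}, the coefficient of $(x-n)^{-\ell}$ in the partial fraction expansion of $Q_\ell$ is $[z^{\ell-1}]\,N^{\ell-1}\pi(1)$. Note that $\pi(1)\equiv1$ modulo $W_1$.

We first show that $N(W_e)\subseteq W_{e+2}$. On $W_e/W_{e+2}$, the monomials of weight $e+1$ are eigenvectors of $\Phi$. By~\eqref{eq:lead}, a monomial $y^iz^j$ of weight $e$ is sent to $n^{i+1}y^iz^j$ plus eigenvectors with eigenvalues $n^{i+2}$ and $n^i$. These differ from $n^{i+1}$, so the monomial can be corrected to an eigenvector. Thus $\Phi$ is diagonalizable on $W_e/W_{e+2}$, and $N$ vanishes there.

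Next let $f:=1-y/2+y^2/3$ and $\theta:=\frac12\binom n2$. We claim that
\[
(\Phi-n)f\equiv\theta z\pmod{W_3}.
\]
It suffices to check this over $\QQ$ for positive integers $n$. There $f\equiv\log(g)/(g-1)$ modulo $W_3$, and at $z=0$ the latter series is an eigenvector of~\eqref{eq:Phi} with eigenvalue $n$. The only remaining monomial of weight less than $3$ is $z$. Its coefficient is $\sum_d(d-d/2)=\theta$, as claimed.

Since $f-1\in W_1$, we get $N(1)\equiv N(f)\equiv\theta z\,\pi(1)\equiv\theta z$ modulo $W_3$. By induction, $N^j\pi(1)\equiv\theta^jz^j$ modulo $W_{2j+1}$. The coefficient in question is therefore $\theta^{\ell-1}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}\textup{(ii)}]
In characteristic $2$ every scalar equals $0$ or $1$ in $\kk$, so the hypotheses give $6\ne0$. By~\eqref{eq:den} and Lemmas~\ref{l:test} and~\ref{l:top}, $(x-n)^\ell$ divides the minimal polynomial of $\Psi_n$ on $\calB_\ell$. For $1\le k\le m$, the subspace $\calB_{m-k+1}\otimes t^{k-1}$ of $H_m$ is invariant, and $\Psi_n$ acts on it as $n^{k-1}\Psi_n\vert_{\calB_{m-k+1}}$. So $(x-n^k)^{m-k+1}$ divides the minimal polynomial on $H_m$. Together with (i), this proves the result.
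\end{proof}

\section{Examples}\label{s:ex}

We compute minimal polynomials on $\calB$ and $\ssym$, and then show that characteristic $3$ is a true exception.

\subsection{The antipode of signed permutations}

\begin{theorem}\label{t:antipode}
Over every field, the minimal polynomial of the antipode on $\calB_m$ is $(x+1)^m(x-1)^{m-1}$, for all $m\geq1$. Hence $\apode^2-\id$ is nilpotent of order exactly $m$ on $\calB_m$.
\end{theorem}

\begin{proof}
The case $m=1$ is clear. Take $n=-1$. By~\eqref{eq:den} over $\QQ$, the series $(x+1)^\ell(x-1)^{\ell-1}R_\tau(x)$ is a polynomial for $|\tau|=\ell$. It has integer coefficients, so the same is true over every field. This gives the known upper bound of~\cite{AM,G1}.

For a polynomial $\psi$, the polynomial $n\mapsto\sum_{d=0}^{n-1}\psi(d)$ takes the value $-\psi(-1)$ at $n=-1$. So~\eqref{eq:Phi} becomes
\[
(\Phi f)(g)=-(\omega g)^{-1}f(\omega^{-1}g^{-1}),
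\]
and $\Phi^2$ is multiplication by $\omega^{-1}$. At $y=0$ we find $\Phi^{2j}(1)=\omega^{-j}$ and $\Phi^{2j+1}(1)=-\omega^{-j-1}$. Thus, for $\ell\ge2$,
\begin{equation}\label{eq:Qantipode}
Q_\ell(x)=[z^{\ell-1}]\,\frac{\omega x-1}{\omega x^2-1}=\frac{(-1)^\ell\,x^{2\ell-3}}{(x+1)^\ell(x-1)^{\ell-1}}.
\end{equation}
The fraction is reduced over every field. Now apply Lemma~\ref{l:test} with $\ell=m$.
\end{proof}

\subsection{Permutations and signed permutations}

In characteristic zero and for $n\geq2$, the factor $\kk[t]$ in Theorem~\ref{t:min} is not needed. This follows from a refinement of Lemma~\ref{l:top}.

\begin{lemma}\label{l:allpoles}
Let $n\ge2$ be an integer and $\kk=\QQ$. For $1\le k\le\ell$, the function $Q_\ell$ has a pole of order $\ell-k+1$ at $x=n^k$.
\end{lemma}

\begin{proof}
The operator $\Phi$ preserves the powers of the ideal $\mathfrak m:=(y,z)$. On $\QQ[[y,z]]/\mathfrak m^j$ its eigenvalues are $n,\dots,n^j$, by~\eqref{eq:lead}. The projections onto the generalized eigenspaces for $n^k$ are compatible as $j$ varies. They define a $\QQ[[z]]$-linear projection $\pi_k$ of $\QQ[[y,z]]$, whose image lies in $\mathfrak m^{k-1}$, and $\sum_k\pi_k=\id$.

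Put $\eta:=\log g$ and $\sigma(\eta):=(e^{n\eta}-1)/(e^\eta-1)$. For a series $f$ in $\eta$, \eqref{eq:Phi} gives
\[
\Phi f\equiv\sigma(\eta)f(n\eta)+z\,\sigma'(\eta)\,(f+f')(n\eta)\pmod{z^2}.
\]
Modulo $z$, the series $f_k:=\eta^k/(e^\eta-1)$, $k\ge1$, form a topological basis of eigenvectors, with eigenvalues $n^k$. Hence the image of $\pi_k$ is generated by $\pi_k(f_k)$ over $\QQ[[z]]$. So $\Phi$ acts on it as multiplication by a series
\[
\lambda_k(z)=n^k(1+\theta_kz+\cdots).
\]
Applying $\pi_k$ to the congruence above, we see that $n^k\theta_k$ is the coefficient of $f_k$ in $\sigma'(\eta)(f_k+f_k')(n\eta)$. In other words, $\theta_k$ is the constant term of
\[
\frac{\sigma'}{\sigma}(\eta)\cdot\Bigl(1+\frac{f_k'}{f_k}\Bigr)(n\eta)=\Bigl(\frac{n-1}2+\frac{n^2-1}{12}\eta+\cdots\Bigr)\Bigl(\frac{k-1}{n\eta}+\frac12+\cdots\Bigr).
\]
Thus
\[
\theta_k=\frac{n-1}4+\frac{(k-1)(n^2-1)}{12n}>0.
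\]

The value of $\pi_k(1)$ at $y=0$ has the form $z^{k-1}\gamma_k(z)$. By~\eqref{eq:sPhi},
\[
Q_\ell(x)=\sum_{k=1}^\ell\,[z^{\ell-k}]\,\frac{\gamma_k(z)}{x-\lambda_k(z)}.
\]
The $k$-th summand has its only pole at $n^k$, and the coefficient of $(x-n^k)^{-(\ell-k+1)}$ in it is $\gamma_k(0)\,(n^k\theta_k)^{\ell-k}$. It remains to show that $\gamma_k(0)\ne0$.

The case $\ell=k$ gives $\gamma_k(0)=\lim_{r\to\infty}n^{-kr}s_k(r)$. At least $n^{r-2}$ words $u$ begin and end with a nonzero letter. Each of them has $A(u)\ge n^{r-2}$, as we see by counting the words that begin and end with $0$. By~\eqref{eq:star}, $s_k(r)\ge n^{r-2}\binom{n^{r-2}}{k-1}$, so the limit is positive.
\end{proof}

\begin{theorem}\label{t:perm}
Let $\kk$ have characteristic zero, let $n$ be $-1$ or an integer at least $2$, and let $m\geq2$. The minimal polynomial of $\Psi_n$ is $P_{n,m}$ on $\calB_m$, and it is $\lcm(P_{n,m-1},\,x-n^m)$ on $\ssym_m$.
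\end{theorem}

\begin{proof}
By~\eqref{eq:Qantipode} and Lemma~\ref{l:allpoles}, the reduced denominator of $Q_\ell$ is $P_{n,\ell}$. In view of~\eqref{eq:den} and Lemma~\ref{l:test}, a test element of length $\ell$ forces $P_{n,\ell}$ to divide the minimal polynomial. This settles the case of $\calB$.

In $\ssym$, let $a:=F_1$ and $b:=F_{12}-F_{21}$, both primitive. Let
\[
w:=F_{1\cdots(m-2)\,(m-1)\,m}-F_{1\cdots(m-2)\,m\,(m-1)}.
\]
Then $\Delta_+^{(m-2)}(w)=a^{\otimes(m-2)}\otimes b$. Moreover $a^iba^{m-2-i}=\sum_{\sigma\in\frakS_m}\pm F_\sigma$, with sign $+$ exactly when $i+1$ precedes $i+2$ in $\sigma$. All $2^{m-1}$ choices of these $m-1$ signs occur for some $\sigma$, so the products are linearly independent. Thus $w$ is a test element of length $m-1$, and $P_{n,m-1}$ divides the minimal polynomial. So does $x-n^m$, since $a^m$ is an eigenvector.

Conversely, $\ssym_1$ is one-dimensional, so the $\Pi_\tau$ with $|\tau|=m$ all agree on $\ssym_m$. Also $\sum_{|\tau|=m}c_\tau(r)=\binom{n^r}{m}$, which is a linear combination of $n^r,\dots,n^{mr}$. These terms therefore contribute only simple poles to~\eqref{eq:res}, at $n,\dots,n^m$. The other terms are covered by~\eqref{eq:den}.
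\end{proof}

In particular, $\apode^2-\id$ is nilpotent of order exactly $m-1$ on $\ssym_m$, so the bound in~\cite[Ex.~8]{AL} is attained. For $n=2$ and $m=3$ we obtain $(x-2)^2(x-4)(x-8)$, in agreement with the matrix computation in~\cite[\S1]{LZ}.

\subsection{Characteristic three}

\begin{example}\label{e:three}
Let $n=2$. For $r=2$ and $r=4$ the digit-reversal permutations are
\[
0,2,1,3\quad\text{and}\quad 0,8,4,12,2,10,6,14,1,9,5,13,3,11,7,15.
\]
Counting patterns gives the following table.
\[
\begin{array}{c|ccccccccc}
\tau&1&12&21&123&132&213&231&312&321\\ \hline
c_\tau(0)&1&0&0&0&0&0&0&0&0\\
c_\tau(2)&4&5&1&2&1&1&0&0&0\\
c_\tau(4)&16&76&44&154&119&119&63&63&42
\end{array}
\]
In each column, $c_\tau(4)-2c_\tau(2)+c_\tau(0)$ is divisible by $3$. By Lemma~\ref{l:pattern}, in characteristic $3$ the polynomial $(x^2-1)^2$ annihilates $\Psi_2\vert_{H_3}$ for every $H$. It is a proper divisor of $P_{2,3}=(x+1)^3(x-1)^2$.
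\end{example}

\section{The case of scalars congruent to zero or one}\label{s:mod}

In characteristic zero, the operators $\Psi_0=\iota\circ\varepsilon$ and $\Psi_1=\id$ excluded from Theorem~\ref{t:min} are trivial. In characteristic $p$ the excluded operators are not, and the transfer matrix bounds them as follows.

\begin{theorem}\label{t:mod}
Let $\kk$ have characteristic $p>0$, let $n$ be an integer, and let $e,m\ge1$.
\begin{enumerate}
\item[(i)] If $p^e$ divides $n-1$, then $(\Psi_n-\id)^{r+1}=0$ on $H_m$, where $r=\bigl\lfloor\frac{2(m-1)}{p^e-1}\bigr\rfloor$.
\item[(ii)] If $p^e$ divides $n$, then $\Psi_n^{2s+1}=0$ on $H_m$, where $s=\bigl\lfloor\frac{m-1}{p^e-1}\bigr\rfloor$.
\item[(iii)] If $p$ divides $n$ and $p^2$ does not, then the exponent in \textup{(ii)}, with $e=1$, is optimal for every $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\tau\in\frakS_\ell$ with $\ell\le m$, and use the notation of Section~\ref{ss:transfer}. For $X\subseteq Y$, the entry $M(X,Y)$ is a product over the components of $G(X)\cup G(Y)$. Say that such a component has \emph{size} $j$ if it contains $j$ components of $G(X)\cap G(Y)$. It then contains at least $j-1$ arcs of $Y\setminus X$, and its factor is an integer combination of $\binom n1,\dots,\binom nj$. If $j<p^e$, these binomial coefficients depend modulo $p$ only on $n$ modulo $p^e$.

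(i) If $0<|Y\setminus X|<p^e-1$, all sizes are less than $p^e$. So $M(X,Y)$ agrees in $\kk$ with its value at $n=1$, which is $0$. The diagonal entries of $M$ are $1$. Since $|E|=2\ell-2<(r+1)(p^e-1)$, we get $(M-1)^{r+1}=0$. Now use~\eqref{eq:transfer} and Lemma~\ref{l:pattern}.

(ii) Here $M(X,Y)\ne0$ forces all sizes to be at least $p^e$. Consider a sequence $\emptyset=X_0\subseteq\dots\subseteq X_{2i-1}$ in which every $M(X_{t-1},X_t)$ is nonzero. We claim that
\begin{equation}\label{eq:claim}
i\,(p^e-1)\le\ell-1.
\end{equation}
Each step adds at least $p^e-1$ arcs for each component of $G(X_{t-1})\cup G(X_t)$. If one of these graphs is disconnected, then $2i(p^e-1)\le|E|$, which is~\eqref{eq:claim}.

Suppose they are all connected. For odd $t\ge3$, the graph $(E'\setminus X_{t-2})\cup(E''\cap X_{t-1})$ is then connected, while $(E'\setminus X_t)\cup(E''\cap X_{t-1})$ has at least $p^e$ components. So $X_t\setminus X_{t-2}$ contains at least $p^e-1$ arcs of $E'$. The same holds for $X_1$, since $E'$ is connected. Adding over odd $t$ gives~\eqref{eq:claim} again.

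Thus $c_\tau(r)=0$ in $\kk$ whenever $r\geq2\lfloor(\ell-1)/(p^e-1)\rfloor+1$. This proves (ii).

(iii) We return to the operator $\Phi$ of Section~\ref{ss:Phi}. Put $Z:=g^n-1$, which lies in $W_p$. Then
\[
\Phi(y^i)=\sum_{d=0}^{n-1}(\omega g)^d\bigl((\omega^d-1)+\omega^dZ\bigr)^i.
\]
Expand the summand in $y$, $z$ and $Z$. The coefficient of $y^\alpha z^\beta Z^\gamma$ is an integer-valued polynomial in $d$ of degree at most $\alpha+\beta$, and it is zero unless $\beta+\gamma\ge i$. Summation over $d$ turns $\binom dj$ into $\binom n{j+1}$, for negative $n$ as well, and this vanishes in $\kk$ for $j<p-1$. So a surviving term has $\alpha+\beta\ge p-1$, and its weight is at least
\[
\alpha+2\beta+p\gamma=(\alpha+\beta)+(\beta+\gamma)+(p-1)\gamma\ \ge\ p-1+i.
\]
Hence $\Phi$ raises weights by at least $p-1$. Equality requires $\gamma=0$, $\beta=i$ and $\alpha=p-1-i$. For $0\le i\le p-1$, the coefficient of this term is
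\[
\sum_d\binom d\alpha d^{\,i}=\frac{(p-1)!}{\alpha!}\binom np\ne0\quad\text{in }\kk.
\]
Up to nonzero factors and terms of higher weight, $\Phi$ therefore sends $1$ to $y^{p-1}$, and $y^{p-1}$ to $z^{p-1}$. With $\ell:=s(p-1)+1$, it follows from~\eqref{eq:sPhi} that $s_\ell(2s)\ne0$.

Regrade $\calB$ by giving barred letters degree $m-\ell+1$. The test element $w=F_{12\cdots(\ell-1)\bar\ell}$ then has degree $m$. By the proof of (ii), $c_\tau(2s)=0$ for $|\tau|<\ell$. Lemma~\ref{l:test} now gives $\varphi(\Psi_n^{2s}(w))=s_\ell(2s)\ne0$.
\end{proof}

\begin{remark}
Theorem~\ref{t:antipode} shows that the exponent in (i) is optimal for the antipode in characteristic $2$. We do not know whether the exponents in (i) and (ii) are always optimal when $e$ is chosen as large as possible and $m\geq p^e$.
\end{remark}

\appendix
\section{$q$-Hopf algebras}\label{s:q}

Let $\kk$ again be a commutative ring, and let $q\in\kk$. A connected $q$-Hopf algebra is defined like a graded connected Hopf algebra, except that $H\otimes H$ is multiplied by the rule
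\[
(a\otimes b)(c\otimes d)=q^{\deg b\,\deg c}\,ac\otimes bd.
\]
Let $\calT_q(V)$ be the tensor algebra with $V$ primitive. Aguiar and Lauve found the characteristic polynomial of the antipode for cofree $H$ over a field of characteristic zero~\cite[App.~B]{AL}. We show that their formula needs neither hypothesis.

Assume that each $H_m$ is free of finite rank, and define the integers $v_i$ by~\eqref{eq:gv}. For a composition $\alpha=(\alpha_1,\dots,\alpha_k)$ of $m$, put $\ell(\alpha):=k$ and $\inv(\alpha):=\sum_{i<j}\alpha_i\alpha_j$. Let $\pal(\alpha):=\prod_{i\le\lceil k/2\rceil}v_{\alpha_i}$ if $\alpha$ equals its reversal, and $\pal(\alpha):=0$ otherwise. Finally let $\npal(\alpha):=\prod_iv_{\alpha_i}-\pal(\alpha)$.

\begin{theorem}\label{t:q}
Let $H$ be as above and $m\geq1$. For $j\geq1$, let $V^{(j)}$ be a free graded module with rank series~\eqref{eq:vj}. For every scalar $n$,
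\begin{equation}\label{eq:qchar}
\chi\bigl(\Psi_n\big\vert_{H_m}\bigr)=\prod_{j=1}^m\chi\bigl(\Psi_n\big\vert_{\calT_q(V^{(j)})_m}\bigr)^{(-1)^{j-1}\binom mj}.
\end{equation}
In particular, this polynomial depends only on $n$, $q$ and $h_1,\dots,h_m$. For the antipode,
\begin{equation}\label{eq:qantipode}
\chi\bigl(\apode\big\vert_{H_m}\bigr)(x)=\prod_{\alpha}\bigl(x-(-1)^{\ell(\alpha)}q^{\inv(\alpha)}\bigr)^{\pal(\alpha)}\bigl(x^2-q^{2\inv(\alpha)}\bigr)^{\npal(\alpha)/2}.
\end{equation}
The product is over the compositions of $m$. The factors of $\alpha$ and of its reversal are to be combined, which makes all exponents integers.
\end{theorem}

\begin{proof}
The coproduct of $H$ extends multiplicatively to the tensor algebra on $H_+$, now with respect to the twisted product. This again defines the comonad $\calF$ of an adjunction with graded connected coalgebras. The proofs of Lemmas~\ref{l:free} and~\ref{l:poly} apply without change, with $\calT_q$ in place of $\calT$. So $\phi(j)=\chi(\Psi_n\vert_{\calF^j(H)_m})$ is polynomial of degree less than $m$, and for $j\ge1$ it is the characteristic polynomial on $\calT_q(V^{(j)})_m$. Solving for $\phi(0)$ gives~\eqref{eq:qchar}.

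On $\calT_q(V)$ the antipode sends a word whose letters have degrees $\alpha_1,\dots,\alpha_k$ to $(-1)^kq^{\inv(\alpha)}$ times its reversal. Palindromes are thus eigenvectors, and the other words pair off into invariant submodules of rank $2$. As in~\cite{AL}, this gives~\eqref{eq:qantipode} for $\calT_q(V)$, and hence for $\calF^j(H)$ with $j\ge1$. The exponents are integer-valued polynomials in the $v_i$, so both sides are polynomial functions of $j$. They therefore agree at $j=0$.
\end{proof}

\end{document}
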